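# A short proof of the Song–Zhu bounds on shortest cycle covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song and Zhu proved that a bridgeless graph with $m$ edges and $n_2$ vertices of degree two has a cycle cover of length less than $\frac{29}{18}m+\frac1{18}n_2$, and one of length at most $\frac53m-\frac1{42}\log_2m$. We give a short proof of their theorem, based on a weighted strengthening of Fan's 4-flow conjecture. The proof also improves $\frac1{42}$ to $\frac1{19}$.

## 1. Introduction

Graphs are finite and may have loops and parallel edges. A *cycle* is an edge set in which every vertex has even degree. A *circuit* is a minimal nonempty cycle. For a bridgeless graph $G$, let $cc(G)$ be the least total size of a family of cycles covering $E(G)$. We write $m$ for the number of edges and $n_2$ for the number of vertices of degree two.

### Previous results

Alon and Tarsi [1] and Bermond, Jackson and Jaeger [2] proved that $cc(G)\le\frac53m$. Kaiser et al. [7] and Fan [4] improved this for graphs of minimum degree at least three. Kompišová and Lukoťka [9] proved that $cc(G)<1.6148m+0.0741n_2$.

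The best general bounds we know of are those of Song and Zhu [10, Theorem 3.1]. For $m\ge1$ they are:

- **(a)** $cc(G)<\frac{29}{18}m+\frac1{18}n_2$;
- **(b)** $cc(G)\le\frac53m-\frac1{42}\log_2m$;
- **(c)** $cc(G)\le\frac53m-\frac{25}3$ if $m\ge141$.

We know of no other proof of these bounds.

### What is new

We derive (a)–(c) from the following statement.

**Theorem 1.** *Let $G$ be a bridgeless graph with $m\ge1$ edges. Put $k=m-n_2$ and $g=\frac53m-cc(G)$. Then*
$$
g\ \ge\ \frac{k+9}{18}
\qquad\text{and}\qquad
g\ \ge\ \frac{m}{3\cdot2^{k}} .
$$

The first inequality occurs in [10]. The second is new. Eliminating $k$ between them gives (b) in one line, with the better constant $\frac1{19}$.

We keep the plan of [10], which builds on [4, 7, 9]: contract a 2-factor, take a 4-flow, and compare two covers. The proof is simpler in three ways.

1. **The logarithmic bound needs no argument of its own.** In [10] it requires a case split on $m-n_2$, another on the sizes of components, and a search for a gap among the lengths of subdivided edges, with numerical estimates. We replace all of this by a doubling induction in Lemma 2. That one lemma serves both inequalities.
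2. **Most of the counting disappears.** For the second cover, we delete monochromatic circuits and then order the three remaining forests by weight. This replaces a lexicographically minimal flow and the counts of components and isolated vertices in its colour classes. The sums over component sizes modulo 4 become the single inequality (5).
3. **The reduction is lighter.** We work in one weighted cubic graph, obtained without Fleischner's splitting lemma.

The switching step in Lemma 2 is adapted from Song and Zhu's longest-segment argument and is proved here in full. Theorem 1 uses only the two classical results stated in Section 2. The short deduction of (c) is that of [10], and uses the same two results on 5-flows.

## 2. Preliminaries

A *flow* is a map $\varphi:E\to\mathbb F_2^2$ each of whose two coordinates is the indicator function of a cycle. Its *zeros* are the edges with value $0$. We use three elementary facts.

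- Adding a fixed value to all edges of a cycle turns a flow into a flow.
- For $b\ne0$, the set $K_b(\varphi)=\{e:\varphi(e)\notin\{0,b\}\}$ is a cycle. Indeed, it is the support of one coordinate or of the sum of both.
- Cycles and flows of $G$ restrict to cycles and flows of any contraction $G/X$. Conversely, every cycle or flow of $G/X$ *lifts* to one of $G$ that agrees with it outside $X$. To lift a cycle, uncontract one edge at a time, and add that edge if its ends have odd degree.

We also use two classical theorems.

**Edmonds [3].** *Every bridgeless cubic graph has a probability distribution on its perfect matchings in which each edge appears with probability $1/3$.*

**Jaeger [5].** *Every graph with no edge cut of size $1$ or $3$ has a flow without zeros.*

Jaeger's theorem is often stated for 4-edge-connected graphs. The form above follows by induction: contract one edge of a 2-edge-cut and lift, noting that a flow takes equal values on the two edges of the cut.

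## 3. A weighted form of Fan's conjecture

For edge weights $w$, write $w(X)=\sum_{e\in X}w(e)$.

**Lemma 2.** *Let $\varphi$ be a flow on a graph, and let $C$ be a circuit with nonnegative edge weights $w$, exactly $\ell$ of which are nonzero. Then there is a flow that has the same zeros as $\varphi$ outside $C$, and whose zeros in $C$ have total weight at most $\frac14(1-2^{-\ell})\,w(C)$.*

With unit weights, fewer than a quarter of the edges of $C$ are zeros. This is the statement conjectured by Fan [4] and proved in [10].

*Proof.* Call a flow $\psi$ *admissible* if it has the same zeros as $\varphi$ outside $C$. Give $e\in C$ the sign $+$ if the first coordinate of $\psi(e)$ is $0$, and the sign $-$ otherwise. Let $s(\psi)$ be the signed sum of the weights on $C$, and let $\delta$ be its maximum over admissible flows. Adding $(1,0)$ along $C$ reverses all signs, so $|s(\psi)|\le\delta$ for every admissible $\psi$.

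It suffices to prove that
$$
w(C)\le(2^\ell-1)\,\delta. \tag{1}
$$
Indeed, when $s(\psi)=\delta$, the edges of sign $-$ have total weight $\frac12(w(C)-\delta)$. One of their two possible values therefore occupies weight at most $\frac14(w(C)-\delta)$. Add that value along $C$. Since (1) gives $\delta\ge2^{-\ell}w(C)$, the resulting flow is as required.

We prove (1) by induction on $\ell$, the case $\ell=0$ being trivial. Because admissible flows lift, *contracting a proper subset $X$ of $C$ increases $\delta$ by at most $w(X)$.* In particular, we may contract the edges of $C$ of weight zero and write $C=v_0e_1v_1\cdots e_\ell v_\ell$, where $v_\ell=v_0$.

Choose an admissible $\psi$ whose initial run $e_1,\dots,e_i$ of edges of sign $+$ is as long as possible. Then $i\ge1$. If $i=\ell$, then $\delta=w(C)$ and (1) holds. So suppose that $i<\ell$.

The sum $\psi(e_i)+\psi(e_{i+1})$ is one of $(1,0)$ and $(1,1)$. Let $b$ be the other. The cycle $K_b(\psi)$ contains exactly one of $e_i$ and $e_{i+1}$. Hence $K_b(\psi)\setminus C$ has odd degree at $v_i$ and even degree at every vertex off $C$. It therefore contains a path $P$ from $v_i$ to some $v_j$ with $0\le j<\ell$ and $j\ne i$.

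Let $X$ be the set of edges between $v_i$ and $v_j$ in the sequence $v_0e_1v_1\cdots v_{\ell-1}$. Add $b$ along the cycle $P\cup X$. This creates no zero on $P$, so the new flow $\psi'$ is admissible. On $C$, exactly the signs in $X$ are reversed.

If $j>i$, the initial run has become longer, which is impossible. So $j<i$, all edges of $X$ had sign $+$, and
$$
2w(X)=s(\psi)-s(\psi')\le2\delta .
$$
Thus $w(X)\le\delta$, and contracting $X$ at most doubles $\delta$. As $X$ is a nonempty proper subset of $C$, induction gives
$$
w(C)\le w(X)+(2^{\ell-1}-1)\cdot2\delta\le(2^\ell-1)\,\delta. \qquad\square
$$

## 4. Proof of Theorem 1

Discard isolated vertices. The quantities $m$, $k$ and $g$ are additive over components, and $k\ge0$ on each component. So we may assume that $G$ is connected. If $G$ is a circuit, then $k=0$ and $g=\frac23m$, and both inequalities hold. Assume that it is not.

### Reduction to a cubic graph

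Suppress all vertices of degree two, and give each resulting edge the length of the path it replaces as its weight. There are now $k$ edges, of total weight $m$.

While some vertex $v$ has degree at least four, choose a circuit through $v$. Replace $v$ by two vertices joined by a new edge of weight $0$. Give each of them at least two of the edge-ends at $v$, separating the two edge-ends of the chosen circuit. The new edge lies in a circuit, so the graph stays bridgeless. The sum $\sum_u(\deg u-3)$ drops by one.

The process ends with a bridgeless cubic graph $H$ with nonnegative integer weights $w$ of total $m$. Exactly $k$ edges have positive weight, and the others form a forest. Contracting this forest and restoring the paths turns a cycle cover of $H$ of total weight $L$ into a cycle cover of $G$ of length $L$.

### The 2-factor and the flow

Let $M$ be a random perfect matching of $H$ as in Edmonds' theorem, and let $F=E(H)\setminus M$. A 3-edge-cut of $H$ has sides of odd order, so $M$ meets it at least once. The expected size of this intersection is $1$, so $M$ always meets it exactly once.

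The cuts of $H/F$ are the cuts of $H$ contained in $M$, so none has size $1$ or $3$. By Jaeger's theorem and lifting, $H$ has a flow with no zeros in $M$.

Apply Lemma 2 to each circuit of $F$ in turn. We obtain a flow $\varphi$ with no zeros in $M$, such that the weight $z(C)$ of its zeros on each circuit $C$ of $F$ satisfies
$$
z(C)\le\tfrac14(1-2^{-k})\,w(C). \tag{2}
$$
Below, sums over $C$ range over the circuits of $F$.

### The first cover

The three cycles $K_b(\varphi)\,\triangle\,F$, for $b\ne0$, cover each edge of $M$ twice, each zero three times, and every other edge once. Hence
$$
cc(G)\le2w(M)+w(F)+2\sum_Cz(C). \tag{3}
$$
By (2), the right side is at most $2w(M)+(\frac32-2^{-k-1})\,w(F)$. The expectations of $w(M)$ and $w(F)$ are $m/3$ and $2m/3$. Therefore
$$
cc(G)\le\frac53m-\frac{m}{3\cdot2^k},
$$
which is the second inequality of the theorem.

### The second cover

Let $c$ be the number of circuits of $F$, so that $H/F$ has $c$ vertices. Let $k_M$ be the number of edges of positive weight in $M$.

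Colour the edges of $H/F$ by their values under $\varphi$. Delete monochromatic circuits until none remains, and let $D$ be the union of the deleted circuits. The three remaining colour classes are forests, each with at most $c-1$ edges. Thus
$$
w(D)\ge k_M-3(c-1).
$$
Name these forests $M_1,M_2,M_3$ so that $w(M_1)\ge w(M_3)$. The union of any two colour classes was a cycle of $H/F$, and deleting circuits preserves this.

Lift $D\cup M_1\cup M_3$ to a cycle $A$ of $H$, and lift $M_2\cup M_3$ to a cycle $B$. Replacing $A$ by $A\,\triangle\,C$ where necessary, we may assume that $w(A\cap C)\le\lfloor w(C)/2\rfloor$ for every circuit $C$ of $F$.

The cycles $A$, $B$ and $B\,\triangle\,F$ cover $H$. The last two together cover each edge of $F$ once. On $M$, the three cycles have total weight
$$
w(D)+w(M_1)+2w(M_2)+3w(M_3)\le2w(M)-w(D).
$$
Hence
$$
cc(G)\le2w(M)+w(F)-k_M-3+\sum_C\bigl(\lfloor w(C)/2\rfloor+3\bigr). \tag{4}
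$$

### Combining the covers

Every circuit of $H$ has positive weight. So (2) gives $w(C)=4z(C)+r$ for an integer $r\ge1$, and therefore
$$
10z(C)+\lfloor w(C)/2\rfloor+3=12z(C)+\lfloor r/2\rfloor+3\le12z(C)+3r=3w(C). \tag{5}
$$
Add five times (3) to (4), and apply (5):
$$
6\,cc(G)\le12w(M)+9w(F)-k_M-3 .
$$
The expectation of the right side is $10m-\frac k3-3$. This gives $g\ge\frac{k+9}{18}$. $\square$

## 5. The Song–Zhu theorem

**Proof of (a).** Since $k=m-n_2$, the first inequality of Theorem 1 reads
$$
cc(G)\le\frac{29}{18}m+\frac1{18}n_2-\frac12 . \qquad\square
$$

**Proof of (b).** Theorem 1 and the inequality $g<2^g$ give
$$
m\le3g\cdot2^k\le3g\cdot2^{18g-9}<2^{19g}.
$$
Hence $cc(G)<\frac53m-\frac1{19}\log_2m$, which is stronger than (b). $\square$

**Proof of (c).** As in [10], we use two published results.

- A graph with $m$ edges and a nowhere-zero 5-flow has a cycle cover of length at most $\frac85m$ (Jamshy, Raspaud and Tarsi [6]).
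- If some bridgeless graph has no nowhere-zero 5-flow, then one with the fewest edges is cubic (a standard reduction, see [11]) and has girth at least $11$ (Kochol [8]).

A cubic graph of girth at least $11$ has at least $1+3(1+2+4+8+16)=94$ vertices, and so at least $141$ edges. Thus every bridgeless graph with at most $140$ edges has a nowhere-zero 5-flow.

If $k\ge141$, Theorem 1 gives $g\ge\frac{150}{18}=\frac{25}3$. If $k\le140$, each component of $G$ is a circuit or a subdivision of a bridgeless graph with at most $140$ edges. Then $G$ has a nowhere-zero 5-flow, so $g\ge\frac m{15}>\frac{25}3$ for $m\ge141$. $\square$
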